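\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Large spectral density from two lamplighters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grabowski's theorem that for every $\de>0$ some
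self-adjoint element of an integral group ring has spectral measure $\mu$ with
$\mu((0,\eps))>C/|\log\eps|^{1+\de}$ for all small $\eps$. The group is a
product of two lamplighter groups, and the element is given by a one-line
formula. An independent appendix proves Grabowski's conjecture that the upper
bound $o(1/|\log\eps|)$ cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $\mu_S$ be the spectral measure of a self-adjoint
element $S\in\Z[G]$. Several questions about $l^2$-invariants come down to how
quickly $\mu_S((0,\eps))$ decays as $\eps\to0$. We recall three of them; see
\cite{Lue02} for background.

\smallskip
\textbf{(i)} L\"uck \cite{Lue94} derived his approximation theorem for
$l^2$-Betti numbers from an estimate of order $1/|\log\eps|$.

\smallskip
\textbf{(ii)} To define $l^2$-torsion one needs the logarithm to be
$\mu_S$-integrable on $(0,1)$. This is known for amenable and for residually
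finite groups, among others \cite{Cla99,Sch01}, and it forces
\begin{equation}\label{eq-upper}
\mu_S((0,\eps))=o\left(\frac1{|\log\eps|}\right).
\end{equation}

\smallskip
\textbf{(iii)} Lott and L\"uck \cite{LL95} conjectured that Novikov--Shubin
invariants are positive, that is, that $\mu_S((0,\eps))$ always decays at least
as fast as some positive power of $\eps$.

\smallskip
Grabowski \cite{Gra15} disproved the conjecture in (iii), and showed that the
exponent of the logarithm in \eqref{eq-upper} cannot be raised. The purpose of
this note is to give a simpler proof of his result.

\begin{theorem}[Grabowski]\label{thm-main}
Given $\de>0$, one can find a group $G$, a self-adjoint $S\in\Z[G]$ and $C>0$
such that
\[
\mu_S((0,\eps))>\frac{C}{|\log\eps|^{1+\de}}\qquad\text{for all }0<\eps<1/e.
\]
\end{theorem}

Here is our example. Take a finite abelian group $F$ of order $n\ge2^{1/\de}$
and put
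\[
G:=(F\wr\Z)\times(F\wr\Z).
\]
Let $s$ and $t$ generate the first and the second copy of $\Z$. Let $a$ be the
element $n-\sum_{f\in F}f$, where $F$ is the lamp group at position $0$ in the
first factor, and let $b$ be the same element in the second factor. We show
that
\begin{equation}\label{eq-element}
S:=(1-X)^*(1-X),\qquad\text{where}\quad X:=abt+st^{-1}b,
\end{equation}
satisfies Theorem \ref{thm-main} with $C=n^{-4(1+\de)}$.

Grabowski also conjectured that \eqref{eq-upper} is optimal
\cite[Conjecture 3]{Gra15}. In the appendix, which is not needed for
Theorem \ref{thm-main}, we confirm this by a different construction. The
conjecture is the case of continuous computable $g$ in the next statement.

\begin{theorem}\label{thm-optimal}
Let $g\colon\R_+\to\R_+$ be any function with $g(\eps)\to0$ as $\eps\to0$. Then
there are a finitely generated solvable group $G$, a self-adjoint $S\in\Z[G]$
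and positive numbers $\eps_j\to0$ with
$\mu_S((0,\eps_j))>g(\eps_j)/|\log\eps_j|$ for all $j$.
\end{theorem}

\begin{remarks}
(i) Theorem 2 of \cite{Gra15} is stated for a sequence $\eps_i\to0$, and a
remark there extends it to all small $\eps$. We prove the extended form.
Moreover, one group serves for all $\de$. Indeed, $\Z_2^N\wr\Z$ is a subgroup of
index $N$ in $\Z_2\wr\Z$, so with $F=\Z_2^N$ our elements all lie in the group
ring of $(\Z_2\wr\Z)\times(\Z_2\wr\Z)$.

(ii) The only earlier proof of Theorem \ref{thm-main} known to us is the
original one. Other counterexamples to the Lott--L\"uck conjecture come from
random Schr\"odinger operators, but they have smaller spectral density or come
with weaker estimates. Grabowski and Vir\'ag \cite[Appendix]{Gra15} obtain a
lower bound of order $|\log\eps|^{-3}$, and Kotowski and Vir\'ag \cite{KV17}
obtain asymptotics of order $|\log\eps|^{-2}$.

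(iii) We keep two ideas from \cite{Gra15}. The first is that a run of $j$ lamps
should produce a finite graph whose length is exponential in $j$. The second is
that a long graph should carry an exponentially small eigenvalue. The matrices
used there for this purpose, attributed to Lov\'asz, factor as $(1+2J)(1+2J)^*$
with $J$ a nilpotent Jordan block. An element $1-X$ with $X$ nilpotent on large
blocks is also behind Kammeyer's counterexample to the determinant
approximation conjecture \cite{Kam26}.
\end{remarks}

\textbf{Overview of the proof of Theorem \ref{thm-main}.}
Section \ref{sec-prelim} rewrites group ring elements as random operators on
$l^2(\Z^2)$. This is a standard device; see for instance
\cite{DS02,LNW08,Gra15}.

In Section \ref{sec-paths} we observe that if $X$ is the adjacency matrix of a
finite acyclic directed graph with weights at least $2$, then one path of length
$l$ gives $(1-X)^{-1}$ an entry of size at least $2^l$. Other paths can only
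increase this entry. In \cite{Gra15} the graphs have to be lines, and this is
arranged by programming a Turing machine to count and then checking, instruction
by instruction, that its computations never merge. Positivity removes that
requirement, and with it the eigenvalue computation for lines.

Since the shape of the graph no longer matters, in Section \ref{sec-car} we can
dispense with the machine and simply wait for a rare event. Picture a car on a
road where each site lacks a fuel station with probability $1/n$. With a tank of
capacity $j$, the car goes on until it meets $j$ consecutive sites without a
station, which takes about $n^j$ steps. One lamplighter places the stations and
the other chooses the capacity. The two summands of $X$ mean ``refuel'' and
``drive''. That exponentially rare strips can create exponentially long scales
is familiar from the physics of layered disorder, which goes back to McCoy and
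Wu \cite{MW68}.

\section{Preliminaries on spectral measures}\label{sec-prelim}

We write $\zeta_v$ for the standard basis vectors of an $l^2$-space. The group
ring $\C[G]$ acts on $l^2(G)$ by left multiplication, and
$\tau(U):=\langle U\zeta_1,\zeta_1\rangle$ is the coefficient of the neutral
element in $U$. For self-adjoint $U$ and a Borel set $D\subset\R$, the spectral
measure is $\mu_U(D):=\langle 1_D(U)\zeta_1,\zeta_1\rangle$. It is compactly
supported and hence determined by its moments $\tau(U^k)$. In particular it does
not change when $G$ is replaced by a larger group.

The group in \eqref{eq-element} is a semidirect product $G=A\rtimes\Z^2$, where
$A$ is the abelian group of lamp configurations and $(x,y)\in\Z^2$ stands for
$s^xt^y$. Let $\Omega$ be the group of characters of $A$, with its Haar
probability measure $\PP$. The formula $(v.\om)(\alpha):=\om(v^{-1}\alpha v)$
defines a measure-preserving action of $\Z^2$ on $\Omega$. Each $\om\in\Omega$
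gives a unitary representation of $G$ on $l^2(\Z^2)$, in which $w\in\Z^2$ and
$\alpha\in A$ act by
\[
w\,\zeta_v:=\zeta_{w+v},\qquad \alpha\,\zeta_v:=(v.\om)(\alpha)\,\zeta_v.
\]
Let $U_\om$ be the image of $U\in\C[G]$ in this representation. Replacing $\om$
by $v.\om$ moves the origin to $v$:
\begin{equation}\label{eq-shift}
\langle U_{v.\om}\zeta_w,\zeta_{w'}\rangle
=\langle U_\om\zeta_{v+w},\zeta_{v+w'}\rangle .
\end{equation}

\begin{lemma}\label{lem-average}
For self-adjoint $U\in\C[G]$ and Borel $D\subset\R$ we have
\[
\mu_U(D)=\int_\Omega\langle 1_D(U_\om)\zeta_0,\zeta_0\rangle\,d\PP(\om).
\]
\end{lemma}

\begin{proof}
If $\gamma=\alpha w\in G$, then $\langle\gamma_\om\zeta_0,\zeta_0\rangle$ is $0$
for $w\ne0$ and $\om(\alpha)$ for $w=0$. By orthogonality of characters its
integral is $\tau(\gamma)$. By linearity, both sides of the claimed identity are
compactly supported measures with moments $\tau(U^k)$.
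\end{proof}

\section{Random graphs with long directed paths}\label{sec-paths}

Let $X\in\Z[G]$. Define a directed graph $\GG_\om$ on $\Z^2$ by drawing an edge
$v\to w$ whenever the \emph{weight} $\langle X_\om\zeta_v,\zeta_w\rangle$ is
non-zero. Let $K(\om)$ be the connected component of $0$, with directions
ignored. Given a Borel set $E\subset\Omega$, call a vertex $v$ of $\GG_\om$
\emph{marked} if $v.\om\in E$.

\begin{proposition}\label{prop-paths}
Suppose that the graphs $\GG_\om$ have no directed cycles and that all their
edges have weight at least $2$. Suppose also that for every $\om\in E$ the
component $K(\om)$
\begin{enumerate}[\upshape(A)]
\item is finite,
\item contains no marked vertex other than $0$,
\item contains a directed path with $l$ edges.
\end{enumerate}
Then $S:=(1-X)^*(1-X)$ satisfies $\mu_S((0,4^{-l}])\ge\PP(E)$.
\end{proposition}

\begin{proof}
Put $D:=(0,4^{-l}]$ and
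$\varphi(\om):=\langle1_D(S_\om)\zeta_0,\zeta_0\rangle\ge0$.

Let $\om\in E$. The finite-dimensional space $l^2(K(\om))$ is invariant under
$X_\om$ and $X_\om^*$. As there are no directed cycles, $X_\om$ is nilpotent on
it, so on this space
\[
(1-X_\om)^{-1}=1+X_\om+X_\om^2+\cdots .
\]
All the summands have non-negative entries, and by (C) the summand $X_\om^l$ has
an entry at least $2^l$. Thus the inverse has norm at least $2^l$, and the
smallest eigenvalue of $S_\om$ on $l^2(K(\om))$ lies in $D$. Taking the trace of
$1_D(S_\om)$ on this space and using \eqref{eq-shift}, we get
\[
\sum_{v\in K(\om)}\varphi(v.\om)\ge1 .
\]

It remains to average, by the usual mass transport argument (cf.\
\cite{BLPS99}). Let $E_v:=\{\om\in E\colon v\in K(\om)\}$. If $\om'\in v.E_v$,
then $-v$ is a marked vertex of $K(\om')$. By (B) and \eqref{eq-shift} no
component has two marked vertices, so the sets $v.E_v$, $v\in\Z^2$, are
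disjoint. Lemma \ref{lem-average} now gives
\[
\mu_S(D)\ge\sum_{v\in\Z^2}\int_{v.E_v}\varphi\,d\PP
=\int_E\sum_{v\in K(\om)}\varphi(v.\om)\,d\PP(\om)\ge\PP(E).\qedhere
\]
\end{proof}

\section{The ``refuel and drive'' graph}\label{sec-car}

Now let $X=abt+st^{-1}b$. A character of $F$ sums to $n$ if it is trivial, and
to $0$ otherwise. Hence $a_\om$ and $b_\om$ multiply $\zeta_{(x,y)}$ by numbers
$a_x$ and $b_y$ in $\{0,n\}$. The restrictions of $\om$ to the individual lamp
groups are independent and uniformly distributed, so all the $a_x$ and $b_y$ are
independent, and each vanishes with probability $1/n$. The edges of $\GG_\om$
are those of the following which have non-zero weight:
\begin{align*}
(x,y-1)&\to(x,y) &&\text{with weight }a_xb_y&&\text{(refuel)},\\
(x,y)&\to(x+1,y-1) &&\text{with weight }b_y&&\text{(drive)}.
\end{align*}
Think of $x$ as the position and of $y$ as the amount of fuel, and call $x$ a
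\emph{station} if $a_x\ne0$. Every edge has weight at least $n\ge2$. Every edge
increases $2x+y$, so there are no directed cycles.

Fix $j\ge1$ and put $l:=n^{j-1}$. Let $m=m(\om)\ge0$ be the least integer such
that none of $m+1,\dots,m+j$ is a station; it exists almost surely. Let $E$ be
the event that
\begin{enumerate}[(E1)]
\item $b_0=b_{j+1}=0$, while $b_1,\dots,b_j\ne0$;
\item $0$ is a station, while $-j,\dots,-1$ are not;
\item $m$ exists and $m\ge l$.
\end{enumerate}
These three conditions involve disjoint sets of variables. By the union bound,
(E3) fails with probability at most $ln^{-j}=1/n$. Therefore
\begin{equation}\label{eq-prob}
\PP(E)\ge\frac{(1-1/n)^j}{n^2}\cdot\frac{1-1/n}{n^j}\cdot(1-1/n)
\ge(2n)^{-(j+2)}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,>=latex]
\draw[line width=5pt,black!20,line join=round]
  (0,0)--(0,2)--(2,0)--(2,3)--(5,0)--(5,1)--(6,0);
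\foreach \k in {0,...,9}{
  \foreach \y in {0,...,3}{\fill (\k-\y,\y) circle (1.5pt);}
  \foreach \y in {1,...,3}{\draw[->] (\k-\y,\y)--(\k-\y+1,\y-1);}}
\foreach \x in {0,2,5,6}{
  \foreach \y in {1,...,3}{\draw[->] (\x,\y-1)--(\x,\y);}
  \node[below] at (\x,-0.1) {$\x$};}
\end{tikzpicture}
\caption{The component of $0$ for $j=3$ and $m=6$, with stations at $0,2,5,6$.
The long path is shaded.}\label{fig-car}
\end{figure}

\begin{proposition}\label{prop-car}
Conditions {\upshape(A)}, {\upshape(B)} and {\upshape(C)} hold for every
$\om\in E$.
\end{proposition}

\begin{proof}
By the minimality of $m$, the site $m$ is a station, and consecutive stations in
$[0,m]$ are at most $j$ apart. Consider the parallelogram (Figure
\ref{fig-car})
\[
V:=\{(x,y)\in\Z^2\colon 0\le y\le j,\ \ 0\le x+y\le m+j\}.
\]

(A) We check that no edge joins $V$ to its complement, so that
$K(\om)\subset V$. By (E1), no edge enters or leaves the strip $0\le y\le j$.
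Driving preserves $x+y$. Refuelling takes place in the column of a station $x$,
and every station satisfies $0\le x\le m$, or $x<-j$, or $x>m+j$. The column
$\{x\}\times\{0,\dots,j\}$ lies inside $V$ in the first case, and misses $V$ in
the other two.

(B) Let $(x,y)\in V$ be marked. Then $b_y=0$, so $y=0$ and $0\le x\le m+j$.
Also, $x$ is a station with no station among the $j$ sites before it. The only
such $x$ in this range is $0$.

(C) If $x$ and $x+d$ are consecutive stations in $[0,m]$, then $d\le j$, so we
can go from $(x,0)$ to $(x+d,0)$ by refuelling $d$ times and driving $d$ times.
Joining these paths gives a path from $(0,0)$ to $(m,0)$ with $2m\ge l$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Given $0<\eps<1/e$, choose $j\ge2$ with $n^{j-2}<|\log\eps|\le n^{j-1}=l$. Then
$4^{-l}<\eps$. Propositions \ref{prop-paths} and \ref{prop-car}, the estimate
\eqref{eq-prob} and the inequality $2\le n^\de$ give
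\[
\mu_S((0,\eps))\ge(2n)^{-(j+2)}\ge\frac1{(n^{j+2})^{1+\de}}
>\frac1{(n^4|\log\eps|)^{1+\de}}.\qedhere
\]
\end{proof}

\section*{Appendix -- The bound \eqref{eq-upper} is optimal}

Theorem \ref{thm-optimal} follows from the next result: choose increasing odd
primes $q_j$ with $g(e^{-q_j})<16^{-j-2}$, and put $\eps_j:=e^{-q_j}$.

\begin{theorem}\label{thm-primes}
For every sequence of odd primes $q_1,q_2,\dots$ there are a finitely generated
solvable group $G$ and a self-adjoint $S\in\Z[G]$ such that
\[
\mu_S((0,e^{-q_j}))\ge\frac{16^{-j-2}}{q_j}\qquad\text{for all }j\ge1.
\]
\end{theorem}

The proof borrows two ideas. Boschheidgen \cite{Bos24} found an element of the
group ring of the Heisenberg group which becomes nilpotent on a large subspace
modulo a prime power; this is the source of Kammeyer's example \cite{Kam26}, and
Step 2 below is a variant of it. To reach all the moduli $q_j$ from one element,
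we store them in a single element of an unrestricted wreath product, as in the
embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN59}.

We use one standard property of the trace
$\tau(U)=\langle U\zeta_1,\zeta_1\rangle$ on the group von Neumann algebra
$L(G)$. It follows from the polar decomposition of $UP$.
\begin{itemize}
\item[$(*)$] If $P,Q\in L(G)$ are projections and some $U\in L(G)$ maps the
range of $P$ injectively into the range of $Q$, then $\tau(P)\le\tau(Q)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
Let $B:=(\Q/\Z)^2$ and
\[
H:=\bigl(B\rtimes(\langle\sigma\rangle\times\langle c\rangle)\bigr)\times\Z_2^2 .
\]
Here $\sigma$ has infinite order and
$\sigma^{-1}(\alpha,\beta)\sigma=(\alpha,\alpha+\beta)$, while $c$ has order $2$
and inverts $B$. Put $y_j:=(\frac1{4q_j},0)$ and $z_j:=(0,\frac1{4q_j})$. From
now on we write $B$ multiplicatively, so $\sigma^{-1}y_j\sigma=y_jz_j$ and
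$\sigma$ commutes with $z_j$.

In the unrestricted wreath product $H^\Z\rtimes\langle t\rangle$, identify $H$
with the coordinate $0$. Choose $h\in B^\Z$ so that for every $j\ge1$ the
coordinate $0$ of $h_j:=t^{-2j}ht^{2j}$ is $y_j$. Let
$G:=\langle H,h,t\rangle\times\langle s\rangle$ with $s$ of infinite order. This
is a countable solvable group, and at the end it can be replaced by the subgroup
generated by the support of $S$. Let $f_1,\dots,f_4\in\frac14\Z[\Z_2^2]$ be the
minimal projections of $\C[\Z_2^2]$, and set
\[
X:=4s\bigl(t^2f_1+t^{-1}hf_2+t^{-2}f_3+\sigma(1+c)t^{-1}f_4\bigr),\qquad
S:=(1-X)^*(1-X).
\]
All operators below act on $l^2(G)$. Fix $j$, and write $q,y,z$ for
$q_j,y_j,z_j$.

\smallskip
\textbf{Step 1. A loop which reads $h_j$.} Consider the closed walk
\[
0\to2\to\dots\to2j\to2j-1\to2j-3\to\dots\to1\to0 .
\]
Label its sites by $\nu(k):=1$ for even $k<2j$, $\nu(2j):=2$, $\nu(k):=3$ for
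odd $k>1$, and $\nu(1):=4$. The projection
\[
r:=\prod_{k=0}^{2j}t^{-k}f_{\nu(k)}t^k
\]
has trace $4^{-2j-1}$ and commutes with $G\cap H^\Z$. For $0\le k\le2j$, the
product $f_it^kr$ is $t^kr$ if $i=\nu(k)$, and $0$ otherwise. So when $X$ is
applied repeatedly to $r$, only one of its summands acts each time, and the
exponent of $t$ follows the walk. At the turning point we use
$t^{-1}ht^{2j}=t^{2j-1}h_j$. Also $rt^kr=0$ for $1\le k\le2j$, because
$\nu(2j-k)\ne\nu(2j)$. Therefore
\begin{equation}\label{eq-loop}
X^{2j+1}r=(4s)^{2j+1}\sigma(1+c)h_j\,r,\qquad rX^kr=0\quad(1\le k\le2j).
\end{equation}

\smallskip
\textbf{Step 2. A nilpotent weighted shift.} For $m\in\Z$, let $p_m$ be the
projection onto the sum of those joint eigenspaces of $(y,z)$ whose eigenvalues
are $(\pm i\theta^m,\theta)$, with $\theta$ a primitive $q$-th root of unity. It
lies in the group algebra of $\langle y,z\rangle\cong\Z_{4q}^2$, has trace
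$2(q-1)/(4q)^2$, and commutes with $c$. The projections $p_1,\dots,p_q$ are
mutually orthogonal.

The element $Y:=\sigma(y+y^{-1})$ also commutes with $c$. It maps the eigenspace
$(\pm i\theta^m,\theta)$ into the eigenspace $(\pm i\theta^{m+1},\theta)$, and
multiplies norms there by $|1-\theta^{2m}|$. This factor vanishes for $m=q$,
while $\prod_{m=1}^{q-1}|1-\theta^{2m}|=q$. Thus for $\xi$ in the range of
$p_1$,
\begin{equation}\label{eq-nil}
Y^m\xi=p_{m+1}Y^m\xi,\qquad \|Y^{q-1}\xi\|=q\|\xi\|,\qquad Y^q\xi=0 .
\end{equation}

\smallskip
\textbf{Step 3. Test vectors.} The projection $P:=\frac12(1+c)\,p_1r$ has trace
\[
\tau(P)=\frac{q-1}{16q^2}\cdot4^{-2j-1}\ge\frac{16^{-j-2}}q .
\]
Write $h_j=uy$. The coordinate $0$ of $u$ is trivial, so $u$ commutes with $H$.
If $c\eta=\eta$, then $\sigma(1+c)h_j\eta=uY\eta$, and this vector is again
fixed by $c$. For $\xi$ in the range of $P$, induction using \eqref{eq-loop}
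therefore gives
\[
X^{(2j+1)m}\xi=\bigl((4s)^{2j+1}u\bigr)^mY^m\xi\qquad(m\ge0).
\]
These vectors lie in the range of $r$, whereas $rX^k\xi=0$ when $2j+1$ does not
divide $k$. Put $R:=\sum_{0\le k<(2j+1)q}X^k$. By \eqref{eq-nil} we have
$(1-X)R\xi=\xi$ and
\[
\|R\xi\|\ge\|p_qrR\xi\|=4^{(2j+1)(q-1)}q\,\|\xi\|\ge e^q\|\xi\| .
\]
Let $Q:=1_{[0,e^{-q})}(S)$. If $QR\xi=0$, then
\[
\|\xi\|^2=\langle SR\xi,R\xi\rangle\ge e^{-q}\|R\xi\|^2\ge e^q\|\xi\|^2,
\]
so $\xi=0$. By $(*)$ we obtain $\mu_S([0,e^{-q}))=\tau(Q)\ge\tau(P)$.

\smallskip
\textbf{Step 4. There is no atom at $0$.} Let $|\lambda|=1$. The unitary
$\zeta_{\gamma s^k}\mapsto\lambda^k\zeta_{\gamma s^k}$, where
$\gamma\in\langle H,h,t\rangle$, fixes $\zeta_1$ and conjugates $X$ to
$\lambda X$. Hence the projection onto $\ker(1-\lambda X)$ has trace
$d:=\mu_S(\{0\})$, whatever $\lambda$ is.

Choose distinct $\lambda_1,\lambda_2,\dots$ on the unit circle, and let
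$N_k\in L(G)$ be the projection onto the kernel of
$\prod_{i=1}^k(1-\lambda_iX)$, with $N_0=0$. The space $\ker(1-\lambda_kX)$ lies
in the range of $N_k$ and meets the range of $N_{k-1}$ trivially. So the
projection $N_k-N_{k-1}$ is injective on it, and $\tau(N_k-N_{k-1})\ge d$ by
$(*)$. Thus $kd\le\tau(N_k)\le1$ for all $k$, and $d=0$.
\end{proof}

\begin{remark}
Choose the primes with $(j+1)!<q_j\le2(j+1)!$. If $q_{j-1}<|\log\eps|\le q_j$,
then Theorem \ref{thm-primes} gives
$\mu_S((0,\eps))\ge16^{-j-2}/(2(j+1)|\log\eps|)$, while $j!<|\log\eps|$. Hence
this one element satisfies $\mu_S((0,\eps))\ge|\log\eps|^{-1-o(1)}$ as
$\eps\to0$.
\end{remark}

\end{document}
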